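\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\parskip=\medskipamount
\def\ve{\varepsilon}
\def\F{\mathbb F}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Mat}{Mat}

\begin{document}
\title[An elementary proof of Bourgain's theorem on hyperbolas]
{AN ELEMENTARY PROOF OF BOURGAIN'S THEOREM ON MODULAR HYPERBOLAS\\ \ \\
UNE PREUVE \'EL\'EMENTAIRE DU TH\'EOR\`EME DE BOURGAIN SUR LES HYPERBOLES
MODULAIRES}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove Bourgain's incidence theorem for hyperbolas in $\F_p\times\F_p$ using
only linear algebra and counting. Non-concentration is needed only on cosets of
abelian subgroups.

\medskip\noindent{\sc R\'esum\'e.}
Le th\'eor\`eme d'incidence de Bourgain pour les hyperboles est obtenu ici par
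des arguments d'alg\`ebre lin\'eaire et de d\'enombrement.
\end{abstract}
\maketitle

\section*{Version fran\c caise abr\'eg\'ee}

Soit $A\subset\F_p$, $|A|<p^{1-\ve}$. Nous montrons que les homographies $g$
telles que $|A\cap gA|\geq|A|^{1-\delta}$ sont contenues dans un petit nombre
de droites de l'espace projectif des matrices. Le th\'eor\`eme de \cite{Bo} en
r\'esulte aussit\^ot. Le point essentiel est que $g^{-1}h$ et $hg^{-1}$ ont
m\^eme trace, alors que leur donn\'ee d\'etermine presque le couple $(g,h)$.
Aucun r\'esultat de croissance ou d'expansion dans $SL_2(p)$ n'intervient.

\section{Introduction and statement of the results}

In \cite{Bo}, Bourgain obtained a counterpart of the point-line incidence
theorem of \cite{B-K-T} for the curves
$$
\Gamma_g:\quad cxy-ax+dy-b=0,\qquad g=\begin{pmatrix}a&b\\c&d\end{pmatrix}.
$$
We give a self-contained proof of his result, in the following form.

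\begin{proposition}\label{P1}
To each $\ve>0$ and $r>1$ correspond $\delta>0$ and $n_0$ with this property.
If $p$ is prime, $A\subset\F_p$, $S\subset SL_2(p)$ and
\begin{gather}
n_0\leq|A|<p^{1-\ve},\label{size}\\
\log|A|<r\log|S|,\label{large}\\
|S\cap gH|<|S|^{1-\ve}\ \text{ for all cosets $gH$ of abelian subgroups of
$SL_2(p)$},\label{coset}
\end{gather}
then
\begin{equation}\label{main}
|\{(x,y,g)\in A\times A\times S:\ (x,y)\in\Gamma_g\}|<|A|^{1-\delta}|S|.
\end{equation}
\end{proposition}

This contains \cite[Proposition 1]{Bo}, where \eqref{coset} is assumed for all
proper subgroups. As in \cite{Bo}, there is a variant for polynomial families.

\begin{proposition}\label{P2}
Let $\Phi:\F_p\to\Mat_2(\F_p)$ be a polynomial map whose values span a space of
dimension at least $3$, and let $\det\Phi$ have no zero on $L\subset\F_p$. If
$A\subset\F_p$, $n_0\leq|A|<p^{1-\ve}$ and $\log|A|<r\log|L|$, then
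$$
|\{(x,y,t)\in A\times A\times L:\ (x,y)\in\Gamma_{\Phi(t)}\}|<|A|^{1-\delta}|L|.
$$
Here $\delta=\delta(\ve,r)>0$ and $n_0=n_0(\ve,r,\deg\Phi)$.
\end{proposition}

Bourgain's argument quotes the $L^2$-flattening lemma of \cite{B-G}, which rests
on Helfgott's product theorem \cite{H} and the non-commutative
Balog--Szemer\'edi--Gowers theorem. For large $A$ it also needs the
multiplicity argument of \cite{S-X}. A weighted version is proved by flattening
in \cite{M-M-S}, while \cite{M2} goes through a Balog--Szemer\'edi--Gowers
theorem for group actions. Direct reductions to point-line incidences appear in
\cite{R-W,W-W,Z}, but for general $S$ the resulting bound
\cite[\S2]{Z} saves a power only when $|S|>|A|^{2+c}$.

None of these tools is used below, and no incidence theorem is quoted. The idea
is as follows. If $g$ and $h$ map much of $A$ into $A$, then often so do both
$g^{-1}h$ and $hg^{-1}$. These two quotients nearly determine $(g,h)$, and yet
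they have the same trace. So the quotients far outnumber the matrices we started
from, unless the latter concentrate on lines of $\mathbb P(\Mat_2)$. Since at
most $2|A|^6$ matrices are available, such growth soon has to stop.

Several ingredients have precedents. Playing traces against centralizers is an
idea of \cite{H}. The approximate closure of rich transformations under
quotients, and its iteration, come from \cite{E}, \cite[\S2.6]{T-V} and
\cite{M1,M2}. For the affine group, abelian cosets are treated as lines in
\cite{E,R-S}, and \cite{M1} shows that rich maps concentrate on them. Lemma
\ref{L3} is an analogue for hyperbolas of Lewko's Szemer\'edi--Trotter theorem
in characteristic $p$ \cite{L}, which was proved by the polynomial method (see
also \cite{M-X,Y,Q,Two}). We claim no novelty for that method.

\section{Preliminaries}

Let $p\geq5$, let $\F$ be the algebraic closure of $\F_p$, and put
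$G=SL_2(\F)$. This group acts on $\mathbb P^1(\F)$ by $gx=(ax+b)/(cx+d)$, and
$\Gamma_g\subset\F^2$ is the graph $y=gx$. Three points of $\Gamma_g$ determine
$g$ up to sign. Constants implied by $O$ and $\ll$ are absolute.

\begin{lemma}\label{L3}
Let $P\subset\F^2$ be a finite set with no point on the diagonal $x=y$, and let
$k\geq256(1+|P|/p)$. For each $\tau\in\F$, the number $m$ of $g\in G$ with
$\tr g=\tau$ and $|\Gamma_g\cap P|\geq k$ satisfies
$$
m\ll |P|^2/k^3+|P|/k .
$$
\end{lemma}

\begin{proof}
Assume $m\geq1$, so that $k\leq|P|$. Set
$$
e=\Big\lceil\frac{km}{32|P|}\Big\rceil,\qquad
D=\Big\lceil\frac{64|P|}{k}\Big\rceil,\qquad\text{so that }\ eD\geq2m,\quad
2D\leq p.
$$
Regard the curves as indexed by their matrices. Repeatedly delete a point lying
on at most $8e$ remaining curves, or a curve containing at most $k/2$ remaining
points. If nothing survives, then $km\leq8e|P|+km/2$, whence $m\leq32|P|/k$.
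Otherwise, let $T$ be the set of surviving matrices; note that $|T|>8e$. We will
find $g\in T$ with at most $2+8D/e$ surviving points on $\Gamma_g$. This gives
$k\ll D/e\ll|P|^2/(k^2m)$, as required.

\emph{Choice of $g$.} Fix a linear form $s$ on $\Mat_2(\F)$ that is injective on
$T$. For a polynomial $F(x,y,w)$ write $F^g(x)=F(x,gx,s(g))\in\F(x)$. Consider
the $F$ of degrees less than $D,D,e$ in $x,y,w$ respectively. They form a space
of dimension $D^2e\geq2Dm$, and $(cx+d)^{D-1}F^g$ is a polynomial of degree at
most $2D-2$. Hence some $F\neq0$ in this space has $F^g=0$ for all $g\in T$.
Take one of least total degree, and denote its partial derivatives by
$F_x,F_y,F_w$.

Suppose that $(F_y)^g=0$ for all $g\in T$. Differentiating $F^g=0$ gives
$(F_x)^g=0$ as well, so $F_x=F_y=0$ by minimality. As $D\leq p$, $F$ is then a
polynomial in $w$ alone, of degree less than $e$ and with $|T|>e$ roots. This is
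impossible. We may therefore fix $g\in T$ such that the first of the polynomials
$$
U=(cx+d)^{D-2}(F_y)^g,\qquad V=(cx+d)^{D}(F_w)^g
$$
is nonzero. Note that $\deg U\leq2D-3$ and $\deg V\leq2D-1$.

\emph{Vanishing at a surviving point $(x_0,y_0)\in\Gamma_g$.} The elements of
$G$ of trace $\tau$ that send $x_0$ to $y_0$ are
$$
\gamma_u=\begin{pmatrix}1&y_0\\0&1\end{pmatrix}
\begin{pmatrix}u&0\\v&u^{-1}\end{pmatrix}
\begin{pmatrix}1&-x_0\\0&1\end{pmatrix},\qquad
u\in\F^*,\quad v=\frac{\tau-u-u^{-1}}{y_0-x_0}.
$$
Both $uv$ and $us(\gamma_u)$ are polynomials in $u$ of degree at most $2$, and
\begin{equation}\label{series}
\gamma_u(x_0+t)=y_0+\frac{u^2t}{1+uvt}=y_0+\sum_{j\geq1}u^2(-uv)^{j-1}t^j .
\end{equation}
So the coefficient of $t^j$ in
$u^eF\big(x_0+t,\gamma_u(x_0+t),s(\gamma_u)\big)$ is a polynomial in $u$ of
degree at most $2e+2j$. It vanishes whenever $\gamma_u\in T$, which happens for
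more than $8e$ values of $u$. For $j\leq e+2$ it is therefore zero. Thus,
identically in $u$,
$$
F(x,\gamma_ux,s(\gamma_u))\equiv0\pmod{(x-x_0)^{e+3}}.
$$
Differentiate with respect to $u$ at the value where $\gamma_u=g$. The quotient
rule gives $\partial_u(\gamma_ux)=Q(x)/(cx+d)^2$ with $\deg Q\leq2$, and
\eqref{series} shows that $Q$ has a simple zero at $x_0$. With
$\sigma=\partial_us(\gamma_u)\in\F$, we conclude that
\begin{equation}\label{div}
(x-x_0)^{e+3}\ \text{ divides }\ QU+\sigma V .
\end{equation}

\emph{Counting the points.} If $QU+\sigma V=0$, then $V/U$ is a nonzero
polynomial of degree at most $2$ vanishing at $x_0$. This accounts for at most
two values of $x_0$.

For the others, let $W$ be the Wronskian of a basis of the span of
$U,xU,x^2U,V$. Up to a nonzero scalar it does not depend on the basis, and
$\deg W<8D$. For a monic basis with distinct degrees $d_i<2D\leq p$, its leading
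coefficient is the Vandermonde product $\prod_{i<j}(d_j-d_i)$, so $W\neq0$. Now
use instead a basis containing $QU+\sigma V$. Only derivatives of order at most
$3$ occur, so \eqref{div} shows that $(x-x_0)^e$ divides $W$. Hence there are at
most $8D/e$ such $x_0$.
\end{proof}

From now on a \emph{line} is a two-dimensional subspace of $\Mat_2(\F)$, that
is, a line of $\mathbb P^3(\F)$. Left and right multiplication by $G$ take lines
to lines. Part (a) of the next lemma is Beck's argument \cite{Be}.

\begin{lemma}\label{L4}
Let $T\subset G$ be finite and nonempty, with at most $\kappa|T|$ elements on
any line. Choose $g,h\in T$ uniformly and independently.
\begin{enumerate}
\item[(a)] If $k\geq512(1+|T|/p)$, then with probability $O(1/k+\kappa)$ there
is a line through $g$ and $h$ containing more than $k$ elements of $T$.
\item[(b)] For each $\tau\in\F$, the probability that $\tr g^{-1}h=\tau$ is at
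most $(3\kappa)^{1/3}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The map $T\to\mathbb P^3(\F)$ is at most two-to-one. Since $\F$ is infinite,
we can project its image to an affine plane, keeping the points distinct and
keeping the lines they span distinct. After a generic translation, none of these
points lies on the parabola $X^2=4Y$ and none of these lines is tangent to it.
Each point can then be written as $(X,Y)=(x+y,xy)$ with $x\neq y$, and each line
as $cY-aX-b=0$ with $-a^2-bc=1$. The point is on the line exactly when
$(x,y)\in\Gamma_\gamma$ for the matrix
$\gamma=\left(\begin{smallmatrix}a&b\\c&-a\end{smallmatrix}\right)$ of trace
$0$.

By Lemma \ref{L3}, for $q\geq k$ there are thus $O(|T|^2/q^3+|T|/q)$ lines with
between $q$ and $2q$ elements of $T$. They contain $O(|T|^2/q+q|T|)$ pairs. Sum
over the values $q=k,2k,4k,\dots$ not exceeding $\kappa|T|$.

(b) By H\"older's inequality, the cube of this probability is at most the
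probability that $\tr g^{-1}h_i=\tau$ for $i=1,2,3$, where $g,h_1,h_2,h_3$ are
independent and uniform in $T$. The $h_i$ are linearly dependent with
probability at most $2\kappa$. Suppose they are not. As $g^{-1}$ is the adjugate
of $g$, the expression $\tr g^{-1}h$ is the restriction of a nondegenerate
bilinear form on $\Mat_2(\F)$. So the three equations confine $g$ to an affine
subspace of dimension one, and hence to a line. This has probability at most
$\kappa$.
\end{proof}

\section{Proof of Proposition \ref{P1}}

Let $A$ satisfy \eqref{size}, put $n=|A|$, and define
$$
R(\alpha)=\{g\in G:\ |A\cap gA|\geq\alpha n\}.
$$
Note that $|A\cap gA|=|\Gamma_g\cap(A\times A)|$. Given $\theta>0$, we will find
$\delta_0=\delta_0(\ve,\theta)>0$ such that, for $n$ large in terms of $\ve$
and $\theta$,
\begin{equation}\label{cover}
R(n^{-\delta_0})\ \text{ is contained in a union of at most $n^\theta$ lines.}
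\end{equation}

Fix an integer $J\geq\max(5,2/\ve,42/\theta)$ and set $K=n^{1/J}$,
$\omega=K^{1/J}$. Then $K\geq\omega^5$, and $n/p\leq n^{-\ve}\leq K^{-2}$. Since
three points of $\Gamma_g$ determine $\pm g$,
\begin{equation}\label{trivial}
|R(1/\omega)|\leq2n^6 .
\end{equation}
A matrix $g\neq\pm1$ has at most two fixed points. So Lemma \ref{L3}, applied to
$A\times A$ minus its diagonal with $k=n/(2\omega)$, shows that
\begin{equation}\label{class}
R(1/\omega)\ \text{ has $O(\omega^3n)$ elements of any given trace.}
\end{equation}

Call a set \emph{$(M,N)$-covered} if all but at most $N$ of its elements lie on
a union of at most $M$ lines.

\begin{lemma}\label{L5}
Let $n$ be large in terms of $J$, let $0<\alpha\leq1$,
$1/\omega\leq\beta\leq\alpha^4/2$ and $M\geq K^{21}$. If $R(\beta)$ is
$(M,N)$-covered, then $R(\alpha)$ is $(\omega^3M,N/K)$-covered.
\end{lemma}

\begin{proof}
Put $\kappa=1/(\omega^2M)$. Start from $R(\alpha)$ and, as long as some line
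contains more than a proportion $\kappa$ of what is left, remove the elements on
that line. By \eqref{trivial}, this ends after
$O(\kappa^{-1}\log n)$ steps, hence after at most $\omega^3M$. Let $T$ be the
remainder, and suppose for a contradiction that $N<K|T|$. Choose $g,h\in T$ as
in Lemma \ref{L4} and put
$$
\xi=g^{-1}h,\qquad\eta=hg^{-1}=g\xi g^{-1}.
$$

The set $X_g=(A\cap gA)\times(A\cap g^{-1}A)\subset A\times A$ has at least
$\alpha^2n^2$ elements. By Cauchy--Schwarz, the mean of $|X_g\cap X_h|$ is at
least $\alpha^4n^2\geq2\beta n^2$. So $|X_g\cap X_h|\geq\beta n^2$ with
probability at least $\beta$. On the other hand,
$$
|X_g\cap X_h|\leq|gA\cap hA|\,|g^{-1}A\cap h^{-1}A|
=|A\cap\xi A|\,|A\cap\eta A|,
$$
and each factor is at most $n$. Therefore
\begin{equation}\label{both}
\xi,\eta\in R(\beta)\ \text{ with probability at least }1/\omega .
\end{equation}

Let $E$ be the set of elements of $R(\beta)$ off the covering lines, so that
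$|E|\leq N$, and put $k=512(K^3+|T|/p)$. A pair $(g,h)$ as in \eqref{both} falls
under one of four cases.

(i) \emph{One of $\xi,\eta$ is on a covering line, or $\xi=\pm1$.} Given $g$,
this places $h$ on one of at most $2M+1$ lines. The probability is at most
$(2M+1)\kappa\leq3\omega^{-2}$.

(ii) \emph{More than $N/K^6$ elements of $E$ have trace $\tr\xi$.} There are at
most $K^6$ such traces. By Lemma \ref{L4}(b), the probability is
$O(K^6\kappa^{1/3})=O(1/K)$.

(iii) \emph{A line through $g$ and $h$ contains more than $k$ elements of $T$.}
By Lemma \ref{L4}(a), the probability is $O(1/K)$.

(iv) \emph{None of the above holds, and $\xi,\eta\in E$.} There are at most $N$
choices for $\xi$. Since $\tr\eta=\tr\xi$, the failure of (ii) and \eqref{class}
leave $O(\min(N/K^6,\omega^3n))$ choices for $\eta$. If $(g',h')$ yields the
same $(\xi,\eta)$ as $(g,h)$, then $g^{-1}g'$ commutes with the non-scalar
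matrix $\xi$, so it is a linear combination of $1$ and $\xi$. Thus $g'$ is on
the line through $g$ and $h$, and $h'=g'\xi$. As (iii) fails, at most $k$ pairs
yield this $(\xi,\eta)$. The probability of (iv) is therefore
$$
\ll\frac{N}{|T|^2}\min\Big(\frac N{K^6},\,\omega^3n\Big)
\Big(K^3+\frac{|T|}p\Big)
\leq\frac{N^2}{K^3|T|^2}+\frac N{|T|}\cdot\frac{\omega^3n}p
\leq\frac{2\omega^3}K .
$$

Since $K\geq\omega^5$, the four probabilities add up to $O(\omega^{-2})$. This
contradicts \eqref{both}.
\end{proof}

Now let $\alpha_j=\omega^{-1/5^j}$ for $0\leq j\leq7J$. For large $n$ we have
$\alpha_j=\alpha_{j+1}^5\leq\alpha_{j+1}^4/2$. By \eqref{trivial},
$R(\alpha_0)$ is $(K^{21},2n^6)$-covered. After $7J$ applications of Lemma
\ref{L5}, $R(\alpha_{7J})$ is $(K^{42},2/n)$-covered. As $2/n<1$ and
$K^{42}\leq n^\theta$, this proves \eqref{cover} with $\delta_0=5^{-7J}J^{-2}$.

It remains to use the hypotheses on $S$. If a line $\ell$ contains
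$g\in SL_2(p)$, then $g^{-1}\ell$ is spanned by $1$ and one other matrix, so it
is a commutative algebra by Cayley--Hamilton. Hence
$H=g^{-1}\ell\cap SL_2(p)$ is an abelian subgroup, and
$|S\cap\ell|=|S\cap gH|<|S|^{1-\ve}$ by \eqref{coset}. Take $\theta=\ve/(2r)$.
By \eqref{cover} and \eqref{large},
$$
\sum_{g\in S}|A\cap gA|\leq n^{1-\delta_0}|S|+n^{1+\theta}|S|^{1-\ve}
\leq(n^{1-\delta_0}+n^{1-\theta})|S|.
$$
This gives \eqref{main} with $\delta=\frac12\min(\delta_0,\theta)$, once $n_0$
is large enough. \qed

\emph{Remark.} If \eqref{coset} holds for all proper subgroups, as in \cite{Bo},
one may take $n_0=2$. Indeed, the stabilizer of $A$ is then among these
subgroups, so $|A\cap gA|\leq n-1$ for a proportion at least $1-2^{-\ve/r}$ of
$S$. For bounded $n\geq2$, this gives \eqref{main} after decreasing $\delta$.

\section{Proof of Proposition \ref{P2}}

For $t\in L$, let $g_t\in G$ be a scalar multiple of $\Phi(t)$; it defines the
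same curve. Given a line $\ell$, some linear form vanishes on $\ell$ but not on
all values of $\Phi$. Hence $g_t\in\ell$ for at most $\deg\Phi$ values of $t$.
By \eqref{cover} with $\theta=1/(2r)$, the number of incidences is at most
$$
n^{1-\delta_0}|L|+n^{1+\theta}\deg\Phi
\leq(n^{1-\delta_0}+n^{1-\theta}\deg\Phi)|L|,
$$
and we may again take $\delta=\frac12\min(\delta_0,\theta)$. \qed

\end{document}
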